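# Existence and stability of fast pulses in neural fields and nonlocal excitable media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Pinto–Ermentrout neural field equation with a smooth firing rate, and the nonlocal FitzHugh–Nagumo equation, have a nonlinearly stable traveling pulse in the excitable regime whenever recovery is slow enough. The kernel may be any even probability density that is $o(1/|x|)$ at infinity. It need not be smooth or have any finite moment. Nothing is assumed about the back of the pulse, which may leave the excited branch at a hyperbolic point or at a fold. For radial kernels with finite second moment, planar pulses are also linearly stable to every transverse Fourier mode.

## 1. Introduction

We study

$$u_t=K*S(u)+g(u)-v,\qquad v_t=\varepsilon(u-\gamma v),\qquad x\in\mathbb R,\quad 0<\varepsilon\ll1. \tag{1.1}$$

For $g(u)=-u$ this is the neural field model of Pinto and Ermentrout [14]. For $S(u)=u$ it is the nonlocal FitzHugh–Nagumo equation.

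The stability of waves in the neural field model is the motivating example for the Fredholm theory of Faye and Scheel [9]. That theory locates the essential spectrum, but it does not decide whether a pulse exists or has unstable eigenvalues. We answer both questions. The result is the nonlocal counterpart of the theorem of Jones [13] and Yanagida [19] for the FitzHugh–Nagumo PDE.

### Previous results

- Pinto and Ermentrout [14] constructed the pulse formally for smooth $S$. For a Heaviside firing rate the profile is explicit up to finitely many parameters, and there are rigorous results by Pinto, Jackson and Wayne [15], Sandstede [16] and Dyson [5].
- For an exponential kernel the profile equation reduces to an ODE. Faye [8] used this to prove existence and stability in a related model with synaptic depression, where the pulse passes a fold. Hastings [11] extended the existence result. He also noted the lack of an existence proof covering "all reasonable smooth functions $S$" for the Pinto–Ermentrout model.
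- For general kernels, the strongest result we know is by Faye and Scheel [10]. They prove existence for the nonlocal FitzHugh–Nagumo equation and remark that their method also applies to neural fields. They assume an exponentially localized kernel and a nondegenerate front and back of equal speed, with the back strictly below the fold. They do not prove stability. Their kernels, unlike ours, may change sign or contain point masses.
- On lattices, stability is known for nearest-neighbor coupling (Hupkes and Sandstede [12]) and for exponentially decaying infinite-range coupling near the PDE limit (Schouten-Straatman and Hupkes [17]). Exponential dichotomies for infinite-range coupling were constructed in [18].

### Hypotheses

**(H1)** $K\in L^1(\mathbb R)$ is even and nonnegative, $\int K=1$, and $xK(x)\to0$ as $|x|\to\infty$.

**(H2)** $S$ and $g$ are smooth, one of them is linear, $S(0)=g(0)=0$, and $S'>0>g'$. The function $F=S+g$ is N-shaped: there are $0<u_1<u_2$ with $F'>0$ on $(u_1,u_2)$ and $F'<0$ off $[u_1,u_2]$. Also $\bar v:=F(u_2)>0$ and $F(\pm\infty)=\mp\infty$.

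**(H3)** $\gamma\ge0$ and $\gamma F(u)<u$ for $u>0$. Moreover $\int_0^{u_+}FS'\,du>0$, where $u_+$ is the largest zero of $F$.

Hypothesis (H3) says that the rest state is the only constant equilibrium and that the excited state invades it. For example, $S(u)=u$ and $F(u)=u(1-u)(u-a_0)$ satisfy (H2) and (H3) when $0<a_0<\frac12$ and $0\le\gamma<4/(1-a_0)^2$.

Let $\varphi_-(v)<\varphi_0(v)\le\varphi_+(v)$ be the three branches of roots of $F=v$, and put $\varphi_+(v)=u_2$ for $v>\bar v$. In the variable $z=x+ct$, traveling waves solve

$$cU'=K*S(U)+g(U)-V,\qquad cV'=\varepsilon(U-\gamma V). \tag{1.2}$$

Freezing $V\equiv v$ gives

$$cu'=K*S(u)+g(u)-v. \tag{1.3}$$

For $v=0$, equation (1.3) has an increasing front $\Phi$ from $0$ to $u_+$ with a speed $c_*>0$ (Lemma 4). The linearization at a solution of (1.2) is

$$\mathcal L(p,q)=\big(-Ap-q,\ -cq'+\varepsilon(p-\gamma q)\big),\qquad Ap=cp'-bp-K*(ap),$$

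where $a=S'(U)$ and $b=g'(U)$. It acts on $L^2(\mathbb R,\mathbb C^2)$ with domain $H^1$.

### Results

**Theorem 1.** *Assume (H1)–(H3). There are $\varepsilon_0,\kappa>0$ and $v_*\in(0,\bar v]$ such that, for $0<\varepsilon<\varepsilon_0$, system (1.2) has a solution $\Psi=(U,V)\in H^3$ with speed $c>0$ and the following properties.*

**(a) Shape.** *As $\varepsilon\to0$, we have $c\to c_*$ and $U\to\Phi$ locally uniformly. There is $L=L_\varepsilon$ with*

$$V(L)\to v_*,\qquad \varepsilon L\to c_*\int_0^{v_*}\frac{dv}{\varphi_+(v)-\gamma v}.$$

*Every subsequential limit of $U(L+\cdot)$ is a decreasing solution of (1.3) from $\varphi_+(v_*)$ to $\varphi_-(v_*)$. If $|z_\varepsilon|\to\infty$ and $|z_\varepsilon-L|\to\infty$, then $U(z_\varepsilon)-\varphi_\pm(V(z_\varepsilon))\to0$, with the plus sign for $0<z_\varepsilon<L$ and the minus sign otherwise.*

**(b) Spectral stability.** *The spectrum of $\mathcal L$ in $\{\operatorname{Re}\lambda\ge-\kappa\varepsilon\}$ consists of the algebraically simple eigenvalue $0$.*

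**(c) Nonlinear stability.** *There are $d_\varepsilon,C_\varepsilon>0$ such that, if $d=\|(u,v)(0)-\Psi\|_{H^1}<d_\varepsilon$, then the solution of (1.1) is global, and for some $s$ with $|s|\le C_\varepsilon d$,*

$$\|(u,v)(t)-\Psi(\cdot+ct+s)\|_{H^1}\le C_\varepsilon\,d\,e^{-\kappa\varepsilon t}\qquad(t\ge0).$$

Now pose (1.1) on $\mathbb R\times\mathbb R^{m}$ with a radial probability density $\mathbf K(x,y)$. Theorem 1, applied to $K=\int\mathbf K\,dy$, gives a planar pulse. Perturbations proportional to $e^{i\ell\cdot y}$ are governed by the operator $\mathcal L_\ell$ obtained from $\mathcal L$ by replacing $K$ with

$$K_\ell(x)=\int\mathbf K(x,y)\cos(\ell\cdot y)\,dy.$$

**Theorem 2.** *Assume (H1)–(H3) and that $\mathbf K$ has finite second moment. For all sufficiently small $\varepsilon$ and every $\ell\ne0$, the semigroup $e^{t\mathcal L_\ell}$ decays exponentially.*

To our knowledge, the stability statements are new even for a Gaussian kernel. Existence is new when the kernel is not exponentially localized, and when $v_*=\bar v$. We do not address slow pulses or global uniqueness.

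### Method

System (1.1) has no comparison principle, but its fast equation does. For existence, we apply Schauder's theorem to a truncated problem in which a running minimum allows only one back. We then show that the truncation is inactive.

For stability, we compare the modulus of an eigenfunction with a small modification of $-U'$. At a touching point in the back, two terms combine into the positive quantity $\varphi_+(v_*)-\gamma v_*$, which gives a contradiction. This argument does not need the linearization at the back to be Fredholm, so the fold needs no separate analysis.

We use the sliding method [3], Kato's inequality, the speed identity of Ermentrout and McLeod [7], and limits of normalized sequences in the spirit of [1].

## 2. Scalar tools

Fix $\theta\in(0,u_1)$, $\theta_+\in(u_2,u_+)$, $u_{\max}>u_+$, and $u_{\min}<0$ with $F(u_{\min})>\bar v+1$. Fix $\eta>0$ with $F(\theta),F(u_{\max})<-\eta$. Set

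$$I_-=[u_{\min},\theta],\qquad I_+=[\theta_+,u_{\max}],\qquad I=[u_{\min},u_{\max}].$$

Call a compact set *stable* if $F'<0$ on it. Since $S$ or $g$ is linear, on any stable set

$$\alpha:=\max S'<\beta:=\min(-g').$$

Unless stated otherwise, $\alpha$ and $\beta$ refer to $I_-\cup I_+$.

Let $\mathcal K$ be the class of nonnegative $\Gamma\in L^1\cap L^\infty$ with $x\Gamma(x)\to0$ at infinity. It is closed under sums, convolutions, and convolution with $K$, as one sees by splitting the convolution integral at $|y|=|x|/2$. The letter $\Gamma$ denotes members of $\mathcal K$, and $C,\kappa$ denote positive constants. All are independent of $\varepsilon$ and may change from line to line.

Differential inequalities hold almost everywhere. For Lipschitz $p$ we use $|p|'=\operatorname{Re}(\bar pp')/|p|$, interpreted as $0$ where $p=0$.

**Lemma 1.** *Let $0<\alpha<\beta$ and $c_0>0$. There is $G\in\mathcal K$ with the following property for all $c$ near $c_0$. If $y,f\ge0$ are bounded, $y$ is Lipschitz, and $cy'+\beta y\le\alpha K*y+f$, then $y\le G*f$.*

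*Proof.* Choose $0<c_-<c_0<c_+$ with $\alpha c_+<\beta c_-$. Put $E=c_-^{-1}e^{-\beta z/c_+}1_{z>0}$ and $E_1=\alpha E*K$, so that $\|E_1\|_1<1$. For $c\in[c_-,c_+]$, integration gives $y\le E_1*y+E*f$. Iterating gives $y\le G*f$ with $G=\sum_{j\ge0}E_1^{*j}*E$.

Each term is in $\mathcal K$, and $\sup|x|E_1^{*j}\le j\|E_1\|_1^{j-1}\sup|x|E_1$. So the series for $(1+|x|)G$ converges uniformly, and $G\in\mathcal K$. ∎

**Lemma 2.** *Let $y\ge0$ be bounded and Lipschitz, with $cy'+Cy\ge\kappa K*y$ and $c,\kappa>0$. If $y(z_0)=0$, then $y\equiv0$.*

*Proof.* The function $e^{Cz/c}y$ is nondecreasing, so $y=0$ on $(-\infty,z_0]$. Hence $K*y=0$ there. If $d>0$ lies in the essential support of $K$, it follows that $y=0$ on $(-\infty,z_0+d]$. Now iterate. ∎

In particular, a bounded monotone solution of (1.3) with $c>0$ is either constant or has nowhere vanishing derivative. Its limits at $\pm\infty$ are roots of $F=v$.

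**Lemma 3.** *A bounded monotone $C^1$ solution of (1.3) satisfies*

$$c\int S'(u)u'^2\,dz=\int_{u(-\infty)}^{u(+\infty)}(F-v)S'\,du. \tag{2.1}$$

*If instead $u$ is nonincreasing and $cu'\ge K*S(u)+g(u)-v$, then (2.1) holds with $\le$.*

*Proof.* Let $w=S(u)$. Then $K*w-w=T*w'$, where $T(x)=\int_{-\infty}^xK-1_{x>0}$ is bounded and odd. Since $w'\in L^1$, we get $\int w'(K*w-w)=0$. Multiply the equation or inequality by $w'$ and integrate. ∎

**Lemma 4.** *For $v=0$, equation (1.3) has a solution $\Phi$ with speed $c_*>0$ such that $\Phi'>0$, $\Phi(-\infty)=0$ and $\Phi(+\infty)=u_+$.*

*Proof.* Suppose first that the kernel is smooth, positive and even, and decays exponentially together with its derivative. Under (H2), an increasing $C^1$ front from $0$ to $u_+$ then exists with some real speed. This is proved in [7] for linear $g$ and in [2] for linear $S$; see also [4].

Choose such kernels $K_j\to K$ in $L^1$, with fronts $(\Phi_j,c_j)$ normalized by $\Phi_j(0)=\theta$. By (2.1) and (H3), $c_j>0$ and $\sup c_j\Phi_j'\ge\kappa$.

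If $c_j\to\infty$ along a subsequence, then $\Phi_j\to\theta$ locally uniformly. This gives $0\le c_j\Phi_j'(0)\to F(\theta)<0$, a contradiction.

The functions $K_j*S(\Phi_j)$ have a common modulus of continuity $\omega$, and $g(\Phi_j)$ decreases. Thus $c_j\Phi_j'(z)\le c_j\Phi_j'(z-s)+\omega(t)$ for $0<s<t$. Averaging in $s$ gives $\kappa\le c_ju_+/t+\omega(t)$, so $c_j$ is bounded away from $0$.

A subsequence therefore converges to a nondecreasing solution $\Phi$ with speed $c_*>0$ and $\Phi(0)=\theta$. Necessarily $\Phi(-\infty)=0$, and (2.1) excludes $\Phi(+\infty)=\varphi_0(0)$. ∎

Fix $R_0>1$ with $\Phi(1-R_0)<\theta$ and $\Phi(R_0-1)>\theta_+$, and put $Z=[-R_0,R_0]$. For a solution $u$ of (1.3) with speed $c_*$, write

$$A_up=c_*p'-g'(u)p-K*(S'(u)p),\qquad\text{so that } A_uu'=0.$$

Let $\tilde A_u$ be the same operator with $K$ replaced by a real kernel $\tilde K$ with $|\tilde K|\le K$. Theorem 1 needs only $\tilde K=K$.

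**Lemma 5.** *Let $\operatorname{Re}\lambda\ge0$.*

1. *Let $u$ be a bounded, monotone, nonconstant solution, and put $h=|u'|$. Suppose that $(\tilde A_u+\lambda)Q=0$ and $|Q|\le h$, with equality somewhere. Then $\lambda=0$, $\tilde K=K$ and $Q\in\mathbb Ch$.*
2. *If $Q\ne0$ is bounded and $(\tilde A_\Phi+\lambda)Q=0$, then $\lambda=0$, $\tilde K=K$ and $Q\in\mathbb C\Phi'$.*
3. *If $P$ is real, bounded and Lipschitz, and $A_\Phi P$ does not change sign, then $A_\Phi P=0$.*

*Proof.* (1) We have $A_u|Q|\le-\operatorname{Re}\lambda\,|Q|\le0$. Lemma 2, applied to $h-|Q|$, gives $|Q|=h$. Writing $Q=he^{i\psi}$, we find

$$(\lambda+ic_*\psi'(z))h(z)=\int\Big(\tilde K(y)e^{i(\psi(z-y)-\psi(z))}-K(y)\Big)(S'(u)h)(z-y)\,dy.$$

The left side has nonnegative real part and $|\tilde K|\le K$, so the integrand vanishes. Hence $\lambda=i\mu$ with $\mu$ real, $\psi'=-\mu/c_*$, and $\tilde K(y)e^{i\mu y/c_*}=K(y)$ a.e. Since $\tilde K$ is real and $K>0$ on a set of positive measure, $\mu=0$ and $\tilde K=K$.

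(2) and (3). We claim that a bounded Lipschitz $w$ with $A_\Phi w\le0$ and $\sup w>0$ is a multiple of $\Phi'$. Let $t=\max(0,\max_Zw/\Phi')$. The function $y=(w-t\Phi')_+$ vanishes on $Z$, so $c_*y'+\beta y\le\alpha K*y$. By Lemma 1, $y=0$. Thus $t>0$ and $w$ touches $t\Phi'$ from below, and Lemma 2 proves the claim.

For (2), apply the claim to $|Q|$ and use (1). For (3), apply it to $\pm P+C\Phi'$ with $C$ large. ∎

## 3. Construction of the pulse

### 3.1 A truncated problem

By (H3) and the shape of $F$, there is $v_0\in(0,\min(\eta,\bar v))$ such that, for $|v|\le v_0$,

$$\varphi_+(v)\in\operatorname{int}I_+,\qquad \int_s^{\varphi_+(v)}(F-v)S'\,du>0\quad\text{for all }s<\varphi_+(v). \tag{3.1}$$

Fix $\Lambda>\max_I|g'|$. The map $N(W)=K*S(W)+g(W)+\Lambda W$ preserves order on $I$-valued functions.

Choose Lipschitz functions $\underline w_0,\overline w_0:\mathbb R\to I$ such that

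$$[\underline w_0(z),\overline w_0(z)]=I_\pm\ \text{ for }\pm z\ge R_0,\qquad \inf(\Phi-\underline w_0)>0,\qquad \inf(\overline w_0-\Phi)>0.$$

Let $z_1=\delta/\varepsilon$, with $\delta>0$ fixed below and $\varepsilon$ so small that $z_1>R_0$. Given a continuous $U:\mathbb R\to I$, set $(\underline w,\overline w)=(\underline w_0,\overline w_0)$ for $z\le z_1$. For $z>z_1$, set

$$\underline w(z)=\max(u_{\min},\,\theta_+-(z-z_1)),\qquad \overline w(z)=\max\Big(\theta,\,\min_{[z_1,z]}U\Big).$$

Write $\pi_X$ for the nearest-point projection onto an interval $X$, and define

$$W=\max(\underline w,\min(U,\overline w)),\qquad \tilde V=\pi_{[-\eta,\bar v+1]}V.$$

Then $W$ is continuous, and it is Lipschitz if $U$ is. The truncated problem is

$$\begin{aligned}
cU'+\Lambda U&=N(W)-\tilde V,\\
cV'+\varepsilon V&=\varepsilon\big(W+(1-\gamma)\tilde V\big),\\
c&=\pi_{[c_*/2,\,2c_*]}\big(c+U(0)-\Phi(0)\big).
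\end{aligned} \tag{3.2}$$

Consider the closed convex set of triples $(U,V,c)$, with $U,V$ continuous, $U\in I$, $|V|\le C_0$ and $c\in[c_*/2,2c_*]$. Give it the topology of locally uniform convergence. Define a map by evaluating the right sides of (3.2), taking the bounded solutions of the two resulting linear ODEs, and updating $c$.

For large $C_0$ this map preserves the set, because $F(u_{\min})>\bar v+1$ and $F(u_{\max})<-\eta$. It is continuous by dominated convergence, and its image is uniformly Lipschitz. The Schauder–Tychonoff theorem gives a solution of (3.2). We choose one for each $\varepsilon$.

We have $|V'|\le C_1\varepsilon$ with $C_1$ independent of $\delta$. Fix $\delta$ so that $2C_1\delta<v_0$. The last equation of (3.2) gives

$$c>c_*/2\ \Rightarrow\ U(0)\ge\Phi(0),\qquad c<2c_*\ \Rightarrow\ U(0)\le\Phi(0). \tag{3.3}$$

### 3.2 The truncation is inactive

We show that $W=U$ and $\tilde V=V$ for small $\varepsilon$, and that Theorem 1(a) holds. It suffices to do so along a subsequence of an arbitrary sequence $\varepsilon_n\to0$. We usually suppress $n$, and we assume $c\to\hat c$.

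For any points $z_n$, a subsequence of $(U,W,\tilde V)(z_n+\cdot)$ converges locally uniformly, with $U$ converging in $C^1_{\rm loc}$. We call the result $(u,w,v)$ the *limit at $z_n$*. Here $v$ is constant and $\hat cu'+\Lambda u=N(w)-v$. We will often use the implication

$$w=\pi_{I_\pm}u\ \text{ and }\ v\in F(I_\pm)\quad\Longrightarrow\quad u\equiv\varphi_\pm(v). \tag{3.4}$$

To see it, note that $y=|u-\varphi_\pm(v)|$ satisfies $\hat cy'+\beta y\le\alpha K*y$, and apply Lemma 1.

**Step 1: ahead of the front.** Since $[-\eta,\bar v+1]\subset\operatorname{int}F(I_-)$, implication (3.4) applies whenever $z_n\to-\infty$. Thus

$$cV'=\varepsilon(\mathcal H(V)+\omega_n),\qquad \mathcal H(V)=\varphi_-(\tilde V)-\gamma\tilde V-(V-\tilde V), \tag{3.5}$$

where $\omega_n(z_n)\to0$ whenever $z_n\to-\infty$. The function $\mathcal H$ is continuous, and $V\mathcal H(V)<0$ for $V\ne0$.

Given $\sigma>0$, for large $R$ and $n$ the derivative $|V|'$ has a negative upper bound on $\{z\le-R,\ |V|\ge\sigma\}$. This set must be empty, since otherwise $V$ would be unbounded as $z\to-\infty$. Using $|V'|\le C_1\varepsilon$, we conclude that

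$$\sup_{z\le0}|V|\to0,\qquad |V|<v_0\ \text{ on }(-\infty,2z_1]. \tag{3.6}$$

**Step 2: the front.** The limit at $0$ has $v=0$ and $w=\max(\underline w_0,\min(u,\overline w_0))$. Suppose that $\hat c\ge c_*$, and put $\Phi_\tau=\Phi(\cdot+\tau)$ for $\tau\ge0$. Then

$$\hat c(\Phi_\tau-u)'+\Lambda(\Phi_\tau-u)=N(\Phi_\tau)-N(w)+(\hat c-c_*)\Phi_\tau'. \tag{3.7}$$

Note that $(w-\Phi_\tau)_+\le(u-\Phi_\tau)_+$. Suppose that, wherever $w>\Phi_\tau$, both values lie in the same interval $I_\pm$. Then Lemma 1, applied to $(u-\Phi_\tau)_+$, gives $u\le\Phi_\tau$. This supposition always holds off $Z$. It holds on $Z$ if $\tau$ is large, or if $u<\Phi_\tau$ on $Z$.

Hence $\tau_0=\min\{\tau\ge0:u\le\Phi_\tau\}$ is finite, and either $u$ touches $\Phi_{\tau_0}$, or $\tau_0=0$ and $u<\Phi$. The second alternative contradicts (3.3).

Since $\inf(\Phi-\underline w_0)>0$, we have $\Phi_{\tau_0}-w\ge\kappa(\Phi_{\tau_0}-u)$. Lemma 2 therefore gives $u=\Phi_{\tau_0}$, and (3.7) forces $\hat c=c_*$. Then (3.3) gives $u(0)=\Phi(0)$, so $\tau_0=0$.

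The case $\hat c\le c_*$ is symmetric, with $\tau\le0$. Thus $c\to c_*$ and $U\to\Phi$ in $C^1_{\rm loc}$.

**Step 3: a one-sided derivative bound.** Almost everywhere off $Z$, the inequality $W'>0$ implies $W'=U'$ and $W\in I_-\cup I_+$. This is clear for $z\le z_1$. For $z>z_1$, both barriers are nonincreasing, and $U<\overline w$ is possible only when $\overline w=\theta$.

Differentiating (3.2) gives

$$cU''+\Lambda U'=K*(S'(W)W')+(g'(W)+\Lambda)W'-\tilde V'. \tag{3.8}$$

So $y=(U')_+$ satisfies

$$cy'+\beta y\le\alpha K*y+C(1_Z+K*1_Z)+(\tilde V')_-,$$

where $f_-=\max(-f,0)$. Bound $y$ by Lemma 1, insert $W'\le y+C1_Z$ in (3.8), and integrate. With $E_\Lambda=c^{-1}e^{-\Lambda z/c}1_{z>0}$, we obtain

$$U'\le\Gamma+\Gamma*(\tilde V')_--E_\Lambda*\tilde V'\le\Gamma+C\varepsilon. \tag{3.9}$$

This has two consequences.

**(i)** Every limit at points $z_n\to+\infty$ is nonincreasing.

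**(ii)** Suppose that $z_n\ge z_1/2$, and that the limit at $z_n$ has $u=w\equiv\text{const}\ge\theta$ and $v>-\eta$. Then $\limsup U'(z_n)/\varepsilon<0$.

To prove (ii), note that $v=F(u)\le\bar v$, so $\tilde V=V$ near $z_n$. The bounded functions $\tilde V'(z_n+\cdot)/\varepsilon$ then converge locally uniformly to $(u-\gamma F(u))/c_*>0$. Since $\Gamma(z_n)=o(\varepsilon)$, the first inequality in (3.9) gives (ii).

**Step 4: the plateau.** By (3.4) and (3.6), the limit at $z_n$ is $\varphi_+(v)$ whenever $z_n\to\infty$ and $z_1-z_n\to\infty$.

Consequently the limit at $z_1$ has $u(-\infty)=\varphi_+(v)$ with $|v|\le v_0$. It is nonincreasing by (i), so $w\ge u$, and hence $c_*u'\ge K*S(u)+g(u)-v$. Lemma 3 and (3.1) force $u\equiv\varphi_+(v)$.

For large $n$, it follows that $W=U$ on $(-\infty,z_1]$ and that the lower barrier is never active. By (ii),

$$U'\le-\kappa\varepsilon\quad\text{on }[z_1/2,z_1]. \tag{3.10}$$

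**Step 5: strict monotonicity.** Let $L\le\infty$ be the first point after $z_1$ where $U=\theta$. On $[R_0,L)$ we have $W\ge\theta$, so $V'>0$ wherever $V\le0$. Hence $V\ge-o(1)$ there.

Suppose that $U'$ has a first zero $\zeta\in(z_1,L]$. Then $W=U$ up to $\zeta$, and $\overline w(z)\ge\min_{[\zeta,z]}U$ for $z>\zeta$. By (i), the limit at $\zeta$ has $w=u$, so it is a monotone solution of (1.3). Since $u'(0)=0$, it is constant. Now (ii) contradicts $U'(\zeta)=0$. Thus $U'<0$ from $z_1$ up to and including $L$, and $W=U$ there.

If $L=\infty$, then $U$ decreases to some $u_\infty\ge\theta$, and $\tilde V\to F(u_\infty)\in(-\eta,\bar v]$ as $z\to\infty$. So $cV'\to\varepsilon(u_\infty-\gamma F(u_\infty))>0$, which contradicts the boundedness of $V$. Hence $L<\infty$.

**Step 6: the back.** As in Step 5, every limit at points $z_n\in[z_1,L]$ is a nonincreasing solution of (1.3) with $v\ge0$ and $u(-\infty)\ge\theta$. In particular $v\le\bar v$, so $\tilde V=V$ on $(-\infty,L]$.

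Pass to a subsequence along which the limit at $L$ exists, and call it $u=B$, $v=v_*$. Since $B(0)=\theta$ and $F(\theta)<0$,

$$B'<0,\qquad B(+\infty)=\varphi_-(v_*),\qquad B(-\infty)\in\{\varphi_0(v_*),\varphi_+(v_*)\}.$$

Let $z_n\ge z_1$ and $L-z_n\to\infty$. The limit at $z_n$ is at least $B(-\infty)$, so its end states lie in $\{\varphi_0(v),\varphi_+(v)\}$. Identity (2.1) excludes a decreasing connection between these two roots. So the limit is a constant $u$, and $V'(z_n)/\varepsilon\to(u-\gamma F(u))/c_*\ge\kappa$. For some $R$ and all large $n$, it follows that

$$V'\ge\kappa\varepsilon\ \text{ on }[z_1,L-R],\qquad V\le v_*+o(1)\ \text{ on }[z_1,L]. \tag{3.11}$$

Suppose that $B(-\infty)<u_2$, and choose $z_n\in[z_1,L]$ with $U(z_n)=u_2$. Then $L-z_n\to\infty$, so $V(z_n)\to\bar v$. By (3.11), $v_*=\bar v$, which gives $B(-\infty)=u_2$, a contradiction.

Therefore $B(-\infty)=\varphi_+(v_*)$, and the constant limits above equal $\varphi_+(v)$. Applying (2.1) to $B$ and using (3.1) gives $v_*>v_0$. By (3.6), $L>2z_1$.

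**Step 7: recovery.** For $z\ge L$ we have $W=\pi_{I_-}U$. Use $B'<0$ at bounded distance from $L$, and (3.4) at unbounded distance. This gives $U<\theta$ on $(L,\infty)$, so $W=U$ there.

Equation (3.5) holds with $\omega_n(z_n)\to0$ whenever $z_n-L\to\infty$. The sign of $\mathcal H$ gives $-o(1)\le V\le v_*+o(1)$ on $[L,\infty)$. So $\tilde V=V$ everywhere, and $(U,V)$ solves (1.2).

**Step 8: $v_*$ does not depend on the subsequence.** Suppose that $B_1,B_2$ are backs as in Step 6, with $v_1<v_2$. Each end state of $B_2$ lies strictly below the corresponding end state of $B_1$, while $B_2(-\infty)>B_1(+\infty)$. So some translate of $B_2$ touches $B_1$ from below. At the touching point, (1.3) gives $0\ge v_2-v_1$, which is false.

Finally, $cV'/\varepsilon=\varphi_+(V)-\gamma V+o(1)$ between the front and the back. This yields the limit of $\varepsilon L$ and proves Theorem 1(a).

We record three facts for later use:

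$$U\in I_-\ \text{ off }[-R_0,L],\qquad U\in I_+\ \text{ on }[R_0,z_1], \tag{3.12}$$

$$U'\le\Gamma+C\varepsilon\ \text{ on }\mathbb R,\qquad U'<0\ \text{ on }[z_1/2,L],\qquad U'(z_1)\le-\kappa\varepsilon, \tag{3.13}$$

and, by (3.11), for each fixed $\rho\in(0,\delta)$,

$$\varphi_+(v_*-\kappa\rho)-o(1)\le U(L-\rho/\varepsilon)\le\varphi_+(v_*-C\rho)+o(1). \tag{3.14}$$

## 4. Energy estimates

For $\varepsilon\le1$ and a small fixed $\vartheta\in(0,\frac12]$, put

$$e=|p|^2+\varepsilon^{-1}|q|^2+2\vartheta\operatorname{Re}(p\bar q).$$

This is comparable to $|p|^2+|q|^2/\varepsilon$. Suppose that $\dot p=bp+k-q$ and $\dot q=\varepsilon(p-\gamma q)$, with $b$ real and $|b|\le\Lambda$. Direct computation and Young's inequality give

$$\dot e\le2b|p|^2+2|k||p|-\vartheta|q|^2+C\vartheta(|p|^2+|k|^2), \tag{4.1}$$

with $C$ independent of $\vartheta$.

**Lemma 6.** *The pulse $\Psi=(U,V)$ belongs to $H^3$.*

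*Proof.* Apply (4.1) with the dot meaning $c\,d/dz$, and with $(p,q)=(U,V)$, $b=g(U)/U$ and $k=K*S(U)$. Off a compact set, $b\le-\beta$ and $|S(U)|\le\alpha|U|$. Also $k^2\le K*(S(U)^2)$ and $2|k||U|\le\alpha U^2+k^2/\alpha$. For small $\vartheta$ we obtain

$$ce'+\sigma e+(\alpha_1+\sigma)U^2\le\alpha_1K*U^2+f,$$

where $\alpha_1=\alpha+C\vartheta$, and $\sigma>0$ and $f\in L^1\cap L^\infty$ depend on $\varepsilon$.

Convolve with the finite positive measure $\mu=\sum_{j\ge0}\alpha_1^j(\alpha_1+\sigma)^{-j-1}K^{*j}$. This gives

$$c(\mu*e)'+\sigma\,\mu*e+U^2\le\mu*f.$$

Since $\mu*e$ is bounded, integration shows that $\mu*e\in L^1$. Hence $e\in L^1$ and $\Psi\in L^2$. Equation (1.2) then gives $\Psi\in H^3$. ∎

**Lemma 7.** *There are $\kappa_0,C>0$, independent of $\varepsilon$, such that the essential growth bound of $e^{t\mathcal L}$ is at most $-\kappa_0\varepsilon$, and every eigenvalue with $\operatorname{Re}\lambda\ge-\kappa_0\varepsilon$ satisfies $|\lambda|\le C$.*

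*Proof.* Let $\chi$ be the indicator of $\mathbb R\setminus[-R_0,L]$. Define $\mathcal L^\circ$ by replacing $K*(ap)$ in $\mathcal L$ with $k=\chi K*(\chi ap)$. The difference $\mathcal L-\mathcal L^\circ$ is compact on $L^2$, because approximating $K$ in $L^1$ by functions in $C_c$ gives Hilbert–Schmidt approximations.

We have $\int|k||p|\le\alpha\|\chi p\|_2^2$. Also $b\le-\beta$ where $\chi=1$, and $b\le-\kappa$ everywhere. Integrating (4.1) in $z$ along the flow of $\mathcal L^\circ$ gives

$$\frac d{dt}\int e\le-\kappa(\|p\|_2^2+\|q\|_2^2)\le-2\kappa_0\varepsilon\int e.$$

A compact perturbation of the generator does not change the essential growth bound [6, Prop. IV.2.12]. This proves the first claim.

For an eigenfunction of $\mathcal L$, use (4.1) with $k=K*(ap)$:

$$2\operatorname{Re}\lambda\int e\le-\kappa(\|p\|_2^2+\|q\|_2^2)+C\|k\|_2^2.$$

After decreasing $\kappa_0$, this gives $\|p\|_2+\|q\|_2\le C\|k\|_2$. The eigenvalue equation then gives $\|(c\partial_z+\lambda)(ap)\|_2\le C\|k\|_2$. By Plancherel's theorem,

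$$1\le C\sup_\xi\frac{|\hat K(\xi)|}{1+|ic\xi+\lambda|}.$$

Since $\hat K(\xi)\to0$ at infinity, $|\lambda|$ is bounded. ∎

## 5. Exclusion of eigenvalues

**Proposition 8.** *There is $\kappa_1>0$ such that, for small $\varepsilon$, the only eigenvalue of $\mathcal L$ with $\operatorname{Re}\lambda\ge-\kappa_1\varepsilon$ is $0$, and it is algebraically simple.*

*Proof.* Suppose not. Then there are $\varepsilon_n\to0$ and $\lambda_n$ with $\operatorname{Re}\lambda_n\ge-\varepsilon_n/n$, where $\lambda_n$ is either a nonzero eigenvalue or a non-simple zero eigenvalue. Pass to a subsequence as in Section 3. By Lemma 7, we may assume $\lambda\to\lambda_\infty$ with $\operatorname{Re}\lambda_\infty\ge0$.

Recall that $\mathcal L\Psi'=0$ and $U'(0)>0$. In either case there is $Y\notin\mathbb C\Psi'$ with $(\lambda-\mathcal L)Y\in\mathbb C\Psi'$. Subtract a multiple of $\Psi'$ so that the first component vanishes at $0$, and write the result as $(p,\varepsilon r)$. For some $\nu\in\mathbb C$,

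$$(A+\lambda)p+\varepsilon r=\varepsilon\nu U',\qquad cr'+(\lambda+\varepsilon\gamma)r-p=\nu V',\qquad p(0)=0. \tag{5.1}$$

With $J=[z_1,L]$, normalize by

$$\|r\|_\infty+|\nu|+\varepsilon^{-1}\max_Z|p|+\int_J|p|=1. \tag{5.2}$$

We may assume $\nu\to\nu_\infty$.

**Step 1: bounds.** Taking moduli in (5.1) gives

$$c|p|'+(\operatorname{Re}\lambda-b)|p|\le K*(a|p|)+C\varepsilon,\qquad c|r|'\le|p|+C\varepsilon. \tag{5.3}$$

By (3.12), (5.2) and Lemma 1, with $\beta$ slightly decreased,

$$|p|\le C\varepsilon+\Gamma*(1_J|p|).$$

For $\rho\in(0,\delta)$, let $D_\rho=\{z:|z-L|\ge\rho/\varepsilon\}$. It follows that

$$\int_{\mathbb R\setminus D_\rho}|p|\le C\rho+C\int_J|p|, \tag{5.4}$$

with $C$ independent of $\rho$.

Put $J_\rho=[L-\rho/(2\varepsilon),L]$. By (3.12)–(3.14), the values of $U$ off $Z\cup J_\rho$ lie in a stable set that depends on $\rho$ but not on $n$. Lemma 1 gives $|p|\le C_\rho\varepsilon+\Gamma_\rho*(1_{J_\rho}|p|)$ with $\Gamma_\rho\in\mathcal K$. Since $\Gamma_\rho(x)=o(1/|x|)$,

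$$|p|\le C_\rho\varepsilon\quad\text{on }D_\rho. \tag{5.5}$$

**Step 2: damping away from the front and back.** Let $z_n\in D_\rho$. Near $z_n$, the complement of $D_{\rho/2}$ contributes to $K*(ap/\varepsilon)$ at most

$$C\varepsilon^{-1}\sup_{|x|\ge\rho/(3\varepsilon)}K(x)=o(1),$$

by (5.4) and (H1). On $D_{\rho/2}$, the function $p/\varepsilon$ is bounded. Hence a subsequence of $(p/\varepsilon,r)(z_n+\cdot)$ converges locally uniformly to a bounded solution of

$$(A_u+\lambda_\infty)P+r_\infty=\nu_\infty u',\qquad c_*r_\infty'+\lambda_\infty r_\infty=0, \tag{5.6}$$

where $u$ is the limit of $U$ at $z_n$.

Suppose also that $|z_n|\to\infty$. Then $u$ is a constant with $F'(u)<0$. The bounded function $r_\infty$ is a multiple of $e^{-\lambda_\infty z/c_*}$, and it vanishes unless $\lambda_\infty$ is imaginary. The first equation in (5.6) has the solution

$$P=-\sigma r_\infty,\qquad \sigma^{-1}=-g'(u)-S'(u)\hat K(\operatorname{Im}\lambda_\infty/c_*).$$

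By Lemma 1 this is its only bounded solution. Since $\hat K$ is real and $|\hat K|\le1$, we have $\sigma\ge\sigma_0:=1/\max_I(S'-g')>0$.

The second equation in (5.1) now gives

$$c|r|'\le-\varepsilon\sigma_0|r|+\varepsilon\omega_n+|\nu V'|\quad\text{on }D_\rho. \tag{5.7}$$

Here the functions $\omega_n\ge0$ are uniformly bounded, and $\omega_n(z_n)\to0$ whenever $z_n\in D_\rho$ and $|z_n|\to\infty$.

**Step 3: the solution is small ahead of the back.** By Step 1 of Section 3.2, $V'(z_n)/\varepsilon\to0$ whenever $z_n\to-\infty$. Integrate (5.7) from $-\infty$. Any fixed bounded interval contributes only $O(\varepsilon)$, so $\sup_{z\le0}|r|\to0$.

The limit (5.6) at $z_n=0$ therefore has $r_\infty=0$ and

$$(A_\Phi+\lambda_\infty)P=\nu_\infty\Phi',\qquad P(0)=0. \tag{5.8}$$

If $\lambda_\infty\ne0$, Lemma 5(2) gives $P=\nu_\infty\Phi'/\lambda_\infty$. If $\lambda_\infty=0$, Lemma 5(3), applied to the real and imaginary parts, gives $\nu_\infty=0$, and then $P\in\mathbb C\Phi'$. In both cases, $P(0)=0$ forces $P=0$ and $\nu_\infty=0$.

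Now integrate (5.7) again, and use $P=-\sigma r_\infty$ away from the front. For each fixed $\rho$ we obtain

$$\nu\to0,\qquad \sup_{z\le L-\rho/\varepsilon}\big(|r|+|p|/\varepsilon\big)\to0. \tag{5.9}$$

**Step 4: the solution is not small on $J$.** Use (5.9) up to $L-\rho/\varepsilon$, then (5.3) and (5.4) up to $L+\rho/\varepsilon$, and (5.7) beyond. This gives

$$\|r\|_\infty\le C\rho+C\int_J|p|+o(1).$$

Choosing $\rho$ small, we deduce from (5.2) and (5.9) that $\liminf\int_J|p|>0$.

Put $h=-U'$. Then $h>0$ on $J$ and $\int_Jh\le C$. So there is $\Theta_0>0$ with $\max_J|p|/h\ge\Theta_0$ for large $n$.

**Step 5: the touching point.** By (H3),

$$\kappa_*:=c_*^{-1}\min_{0\le v\le\bar v}\big(\varphi_+(v)-\gamma v\big)>0.$$

Let $\chi_0$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Define

$$\chi(z)=\chi_0\big((z-L)/R\big),\qquad w=h+M\varepsilon\chi.$$

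First choose $M$, independent of $n$, so large that $h+M\varepsilon\ge\varepsilon$ on $[L,\infty)$, which (3.13) allows, and

$$M(\beta-\alpha)\ge c^{-1}\|U-\gamma V\|_\infty+\Theta_0^{-1}+\kappa_*. \tag{5.10}$$

Then choose $R$ so large that $M\alpha\|K*\chi-\chi\|_\infty\le\kappa_*/2$.

Differentiating (1.2) gives $Ah=V'$. Since $U\in I_-$ on the support of $\chi$, we have $A\chi\ge\beta\chi-\alpha K*\chi$. Hence

$$\varepsilon^{-1}Aw\ge c^{-1}(U-\gamma V)+M(\beta-\alpha)\chi-\kappa_*/2. \tag{5.11}$$

For large $n$, $w>0$ on $[z_1,\infty)$; on $[L,L+R]$ this follows from $B'<0$. Since $p\in H^1$ and $w\ge\varepsilon$ near $+\infty$, the supremum

$$\Theta=\sup_{z\ge z_1}|p|/w\ \ge\ \Theta_0$$

is attained at some point $\zeta$.

Divide $(p,r,\nu)$ by $\Theta$. Now $|p|\le w$ on $[z_1,\infty)$ with equality at $\zeta$, and $|r|\le\Theta_0^{-1}$. Estimates (5.3) and (5.9) remain valid. Since $p(z_1)=o(\varepsilon)$ and $w(z_1)\ge\kappa\varepsilon$, we have $\zeta>z_1$. Thus $|p|-w$ and its derivative vanish at $\zeta$.

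For $z<z_1$, (5.9) and (3.13) give

$$|p|-w\le o(\varepsilon)+(\Gamma+C\varepsilon)1_{z<z_1/2}.$$

By (H1), $K*\big((\Gamma+C\varepsilon)1_{z<z_1/2}\big)(\zeta)=o(\varepsilon)$. Therefore

$$A(|p|-w)(\zeta)=-K*\big(a(|p|-w)\big)(\zeta)\ge-o(\varepsilon).$$

On the other hand, (5.1) gives, at $\zeta$,

$$A|p|\le\frac{\operatorname{Re}(\bar p\,Ap)}{|p|}\le-\varepsilon\frac{\operatorname{Re}(r\bar p)}{|p|}+o(\varepsilon).$$

Combining these with (5.11), we obtain

$$\left[\frac{U-\gamma V}{c}+\frac{\operatorname{Re}(r\bar p)}{|p|}+M(\beta-\alpha)\chi\right](\zeta)\le\frac{\kappa_*}2+o(1). \tag{5.12}$$

**Step 6: contradiction.** On $J$ we have $c|r|'\le-U'+C\varepsilon$. Integrate from $L-\rho/\varepsilon$, use (5.9) and (3.14), and then let $\rho\to0$. Since $\varphi_+$ is continuous, including at the fold,

$$|r(z)|\le c_*^{-1}\big(\varphi_+(v_*)-U(z)\big)_++o(1)\quad\text{uniformly on }J. \tag{5.13}$$

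Along a subsequence, one of three cases occurs. In each, we show that the left side of (5.12) is at least $\kappa_*-o(1)$.

*Case 1: $\zeta\ge L+R$.* Then $\chi(\zeta)=1$, and the bound follows from (5.10).

*Case 2: $\zeta-L\to-\infty$.* Then $U(\zeta)-\varphi_+(V(\zeta))\to0$, so the first term is at least $\kappa_*-o(1)$. By monotonicity, $\liminf U(\zeta)\ge\varphi_+(v_*)$. So $r(\zeta)\to0$ by (5.13).

*Case 3: $\zeta-L\to\zeta_\infty\in\mathbb R$.* The functions $p$ and $r$ are uniformly bounded. A subsequence of $(p,r)(L+\cdot)$ therefore converges locally uniformly to a solution of

$$(A_B+\lambda_\infty)Q=0,\qquad c_*r_\infty'+\lambda_\infty r_\infty=Q.$$

Here $|Q|\le-B'$, with equality at $\zeta_\infty$. By Lemma 5(1), $\lambda_\infty=0$ and $Q=-sB'$ with $|s|=1$. By (5.13), $r_\infty(-\infty)=0$, so $r_\infty=s(\varphi_+(v_*)-B)/c_*$. The first two terms of (5.12) thus converge to

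$$\frac{B(\zeta_\infty)-\gamma v_*}{c_*}+\frac{\varphi_+(v_*)-B(\zeta_\infty)}{c_*}=\frac{\varphi_+(v_*)-\gamma v_*}{c_*}\ge\kappa_*.$$

Each case contradicts (5.12). ∎

## 6. Proof of Theorem 1(b) and (c)

Fix $\kappa>0$ with $3\kappa<\min(\kappa_0,\kappa_1)$. We use two standard facts [6, Cor. IV.2.11]. In any closed half-plane strictly to the right of the essential growth bound, the spectrum of the generator consists of finitely many eigenvalues of finite multiplicity. The growth bound is the maximum of the essential growth bound and the spectral bound.

With Lemma 7 and Proposition 8, these facts give (b). They also give

$$\|e^{t\mathcal L}(1-\Pi)\|\le C_\varepsilon e^{-2\kappa\varepsilon t},$$

where $\Pi$ is the spectral projection onto $\mathbb C\Psi'$. The same bound holds on $H^1$, whose norm is equivalent to the graph norm of $\mathcal L$. Choose $T$ with $\|e^{T\mathcal L}(1-\Pi)\|_{H^1\to H^1}\le\frac12e^{-\kappa\varepsilon T}$.

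In the moving frame, (1.1) is a semilinear equation on $H^1$ with a smooth nonlinearity. Let $\mathcal T$ be its time-$T$ map. For small real $Y\in H^1$, write $\Pi Y=s\Psi'$, so that $s$ is real and $|s|\le C_\varepsilon\|Y\|$. Duhamel's formula and $\Psi\in H^3$ give

$$\mathcal T(\Psi+Y)=\Psi+e^{T\mathcal L}Y+O(\|Y\|^2)=\Psi(\cdot+s)+e^{T\mathcal L}(1-\Pi)Y+O(\|Y\|^2).$$

So for small $Y$,

$$\|\mathcal T(\Psi+Y)-\Psi(\cdot+s)\|_{H^1}\le e^{-\kappa\varepsilon T}\|Y\|_{H^1}.$$

Since $\mathcal T$ commutes with translations, this estimate can be iterated. The successive shifts are dominated by a geometric series, and Gronwall's inequality controls the times between multiples of $T$. This proves (c). ∎

## 7. Proof of Theorem 2

The kernels $K_\ell$ are real and even, and $|K_\ell|\le K$. Also $\hat K_\ell(\xi)=\hat{\mathbf K}(\xi,\ell)\to0$ as $|\xi|\to\infty$, uniformly in $\ell$. So Lemma 7 holds for $\mathcal L_\ell$, uniformly in $\ell$. It remains to exclude sequences $\varepsilon_n\to0$ and $\ell_n\ne0$ with eigenvalues $\lambda_n$ satisfying $\operatorname{Re}\lambda_n\ge0$.

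Put $\Delta=K-K_\ell\ge0$ and $\tau=|\lambda|+\int\Delta>0$. Along a subsequence,

$$\tau\to\tau_\infty,\qquad \lambda/\tau\to\lambda^\sharp,\qquad K_\ell\to\tilde K\ \text{ and }\ \Delta/\tau\to\Delta^\sharp\ \text{ in }L^1.$$

If $\ell$ stays away from $0$, this follows from dominated convergence and the Riemann–Lebesgue lemma. If $\ell\to0$, the finite second moment gives $\Delta/|\ell|^2\to\frac12\int\mathbf K\,y_1^2\,dy$ in $L^1$. In all cases,

$$\operatorname{Re}\lambda^\sharp\ge0,\qquad \Delta^\sharp\ge0,\qquad |\lambda^\sharp|+\int\Delta^\sharp=1.$$

Let $A_\ell=A+\Delta*(a\,\cdot)$. Subtracting a multiple of $\Psi'$ from the eigenfunction gives, in place of (5.1),

$$(A_\ell+\lambda)p+\varepsilon r=\varepsilon\nu\,\frac{\lambda U'+\Delta*(aU')}{\tau},\qquad cr'+(\lambda+\varepsilon\gamma)r-p=\nu\frac\lambda\tau V',\qquad p(0)=0.$$

The right sides obey the same bounds as before, and $A|p|\le\operatorname{Re}(\bar pA_\ell p)/|p|$. In the local limits, $\tilde A_u$ replaces $A_u$, and the source vanishes when $u$ is constant. So Steps 1, 2, 4, 5 and 6 of Section 5 apply with the same comparison function $w$, using $\tilde K$ in the formula for $\sigma$ and in Lemma 5(1).

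In Step 3, equation (5.8) becomes

$$(\tilde A_\Phi+\lambda_\infty)P=\nu_\infty f,\qquad f=\lambda^\sharp\Phi'+\Delta^\sharp*(S'(\Phi)\Phi'),\qquad P(0)=0.$$

If $\tau_\infty>0$, then $f=(\tilde A_\Phi+\lambda_\infty)\Phi'/\tau_\infty$ and $(\lambda_\infty,\tilde K)\ne(0,K)$. Lemma 5(2) gives $P=\nu_\infty\Phi'/\tau_\infty$. Since $P(0)=0$, we get $\nu_\infty=0$ and $P=0$.

If $\tau_\infty=0$, then $(\lambda_\infty,\tilde K)=(0,K)$. The function $f$ is nonzero, and neither its real nor its imaginary part changes sign. If $\nu_\infty\ne0$, Lemma 5(3), applied to the real and imaginary parts of $P/\nu_\infty$, would give $f=0$. So $\nu_\infty=0$, and $P=0$ by Lemma 5(2).

Thus (5.9) holds, and the rest of Section 5 gives a contradiction. ∎

## References

1. P. W. Bates, X. Chen, A. Chmaj, Traveling waves of bistable dynamics on a lattice, *SIAM J. Math. Anal.* 35 (2003).
2. P. W. Bates, P. C. Fife, X. Ren, X. Wang, Traveling waves in a convolution model for phase transitions, *Arch. Rational Mech. Anal.* 138 (1997).
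3. H. Berestycki, L. Nirenberg, On the method of moving planes and the sliding method, *Bol. Soc. Brasil. Mat.* 22 (1991).
4. X. Chen, Existence, uniqueness, and asymptotic stability of traveling waves in nonlocal evolution equations, *Adv. Differential Equations* 2 (1997).
5. A. Dyson, Existence and uniqueness of fast traveling pulses in singularly perturbed nonlocal neural fields with Heaviside nonlinearities: a complete proof, arXiv:2511.17328.
6. K.-J. Engel, R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations*, Springer, 2000.
7. G. B. Ermentrout, J. B. McLeod, Existence and uniqueness of travelling waves for a neural network, *Proc. Roy. Soc. Edinburgh A* 123 (1993).
8. G. Faye, Existence and stability of traveling pulses in a neural field equation with synaptic depression, *SIAM J. Appl. Dyn. Syst.* 12 (2013).
9. G. Faye, A. Scheel, Fredholm properties of nonlocal differential operators via spectral flow, *Indiana Univ. Math. J.* 63 (2014).
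10. G. Faye, A. Scheel, Existence of pulses in excitable media with nonlocal coupling, *Adv. Math.* 270 (2015).
11. S. Hastings, Existence of traveling waves in a neural model, arXiv:1503.04057.
12. H. J. Hupkes, B. Sandstede, Stability of pulse solutions for the discrete FitzHugh–Nagumo system, *Trans. Amer. Math. Soc.* 365 (2013).
13. C. K. R. T. Jones, Stability of the travelling wave solution of the FitzHugh–Nagumo system, *Trans. Amer. Math. Soc.* 286 (1984).
14. D. J. Pinto, G. B. Ermentrout, Spatially structured activity in synaptically coupled neuronal networks: I. Traveling fronts and pulses, *SIAM J. Appl. Math.* 62 (2001).
15. D. J. Pinto, R. K. Jackson, C. E. Wayne, Existence and stability of traveling pulses in a continuous neuronal network, *SIAM J. Appl. Dyn. Syst.* 4 (2005).
16. B. Sandstede, Evans functions and nonlinear stability of traveling waves in neuronal network models, *Int. J. Bifur. Chaos* 17 (2007).
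17. W. M. Schouten-Straatman, H. J. Hupkes, Nonlinear stability of pulse solutions for the discrete FitzHugh–Nagumo equation with infinite-range interactions, arXiv:1807.11736.
18. W. M. Schouten-Straatman, H. J. Hupkes, Exponential dichotomies for nonlocal differential operators with infinite range interactions, arXiv:2001.11257.
19. E. Yanagida, Stability of fast travelling pulse solutions of the FitzHugh–Nagumo equations, *J. Math. Biol.* 22 (1985).
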